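# Higher linking matrices and the $p$-homology of $p$-group covers of links

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Pro-$p$ automorphisms of string links
2. The higher linking matrix of a $p$-group cover
3. Admissible matrices
4. Galois module structure of the $p$-homology group of a $p$-group cover
5. Cyclic covers and examples

## Introduction

Let $L=L_1\cup\dots\cup L_n$ be an oriented link in $S^3$ with group $G_L$, and let $p$ be a prime. Fix a finite $p$-group $G$ and nontrivial elements $\mathbf g=(g_1,\dots,g_n)$ which generate it. An epimorphism $G_L\to G$ taking a meridian of each $L_i$ to a conjugate of $g_i$ defines a Galois cover $M\to S^3$ branched along $L$. We call $M$ a *cover of type* $\mathbf g$. In this paper we compute $H_1(M,\mathbf Z_p)$ as a module over $R=\mathbf Z_p[G]$ from the Milnor numbers of $L$, and we determine exactly which modules arise. There is no restriction on $p$, $G$ or $\mathbf g$, and the homology need not be finite.

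The case $G=\mathbf Z/p$, $g_1=\dots=g_n$ was studied by Hillman, Matei and Morishita [HMM]. When the homology is finite, genus theory ([Mo1], [Rez]) shows that it is a sum of $n-1$ cyclic $\mathbf Z_p[\zeta]$-modules. The main theorem of [HMM] (Theorems 4.1.1 and 4.1.3) reads their lengths off a matrix of Milnor numbers. For larger abelian groups, the known results mostly concern orders, Betti numbers, the part prime to the degree, and growth in towers ([MM], [Sa], [HS], [TU]). Kadokami and Mizusawa [KM] realize prescribed Iwasawa invariants. Work on cyclic covers of knots [Da], and the rigidity theorem for linking forms in [Po], deal with modules on which a generator minus $1$ is invertible, whereas here it is topologically nilpotent. For free actions of finite groups, Adem and Hambleton [AH] constrain the stable class of $H_1$, and Bartel and Page [BP] realize all rational representations.

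To state our result, put
$$K=\Big\{(a_1,\dots,a_n)\ \Big|\ a_j\in R(g_j-1),\ \sum_j a_j=0\Big\}.$$
To a cover of type $\mathbf g$ we attach a *higher linking matrix* $V\in M_n(R)$, given by explicit series in the Milnor numbers, such that
$$H_1(M,\mathbf Z_p)\simeq K/\langle V\rangle ,$$
where $\langle V\rangle$ is the span of the rows (Theorem 2.2.3). We call a matrix $V\in M_n(R)$ *admissible* if it satisfies the following conditions.

- **(A1)** There are $\ell_i\in G$, with $\ell_i$ commuting with $g_i$, such that $V_{ij}\equiv\delta_{ij}(1-g_i^{-1})(\ell_i-1)$ mod $(g_i-1)R(g_j-1)$.
- **(A2)** All row sums and column sums of $V$ are zero.
- **(A3)** $V-V^*=V^*\Omega V$, where $\Omega$ is the triangular matrix defined in 2.1.
- **(A4)** The obstruction $o(V)$ defined in 3.1 vanishes.

Under (A1)–(A3), the obstruction lies in a finite abelian group which depends only on $(G,\mathbf g)$. This group is zero if $p$ is odd or $G$ is cyclic.

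Our main result (Theorem 4.3.3) is that **the modules $H_1(M,\mathbf Z_p)$ of covers of type $\mathbf g$ are exactly the modules $K/\langle V\rangle$ with $V$ admissible.** For odd $p$ the conditions can be made linear for each choice of the $\ell_i$. The modules are then exactly the $K/\langle B\rangle$, where $B$ is hermitian, has zero row sums, and satisfies
$$B_{ij}\equiv\delta_{ij}\,(g_i-g_i^{-1})\,\frac{\ell_i-1}{\ell_i+1}\mod (g_i-1)R(g_j-1)\tag{B}$$
for some $\ell_i$ commuting with $g_i$. For $p=2$ condition (A4) cannot be dropped: it excludes a module already for $G=(\mathbf Z/2)^3$ (5.3, Example 2).

When $G=\langle t\rangle$ has order $p^m$ and every $g_i$ generates $G$, we obtain a description without matrices (Theorem 5.1.2). A finite module $H$ occurs if and only if the norm kills $H$, the quotient $H/(t-1)H$ is $(\mathbf Z/p^m)^{n-1}$, and $H$ carries an invariant linking form. Thus genus theory and Poincaré duality are the only constraints. For $m=1$ this gives the complete list of the sequences of ranks $e_k$ computed in [HMM] (Corollary 5.2.1).

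The proof has two parts. We first solve the problem for pro-$p$ automorphisms, and then pass to actual links by a theorem of Habegger and Lin and by surgery. Several ingredients are adapted from elsewhere. Condition (A3) is a noncommutative form of the unitarity of the Burau and Gassner representations ([Sq], [KLW]). The class $o(V)$ is a lifting invariant in the sense of Fried and Serre [Fr], and the torsion in which it lies is of the kind found by Gupta [Gu] and Kuz'min [Ku]. The surgery follows Levine's method [Le], and Lemma 4.3.2 uses Wall's parametrization of unitary transformations [Wa].

*Notation.* We write $\epsilon$ for the augmentation, $I\subset R$ for its kernel, and $\nu=\sum_{g\in G}g$. The ring $R$ is local, and $I^k\to0$ $p$-adically. The order of $g_i$ is $d_i$, and $\nu_i=1+g_i+\dots+g_i^{d_i-1}$. The bar is the involution $\bar g=g^{-1}$, and $A^*$ is the conjugate transpose of $A$. Modules are left modules and vectors are rows. We denote by $A_i$ the $i$-th row of $A$, by $\mathbf e_i$ the standard basis vectors, by $E_{ij}$ the matrix units, and by $\mathbf 1$ the column of ones. A matrix is *rational* if its entries lie in $\mathbf Q[G]$. For a group $\Gamma$ we write $[a,b]=aba^{-1}b^{-1}$, $\Gamma'=[\Gamma,\Gamma]$, $\Gamma^{(k)}$ for the lower central series, and $\widehat\Gamma$ for the pro-$p$ completion. Subgroups of pro-$p$ groups are closed.

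## 1. Pro-$p$ automorphisms of string links

1.1. *String links and covers.* Let $F$ be the fundamental group of a disc with $n$ punctures, based on the boundary, with standard basis $x_1,\dots,x_n$. Put $w_i=x_1\cdots x_i$, so that $w=w_n$ is the boundary loop. Let $\mathcal A$ be the closed subgroup of $\operatorname{Aut}(\widehat F)$ consisting of the $\phi$ with
$$\phi(x_i)=y_ix_iy_i^{-1}\quad(y_i\in\widehat F),\qquad \phi(w)=w .$$

Let $\sigma\subset D^2\times[0,1]$ be a pure string link with exterior $X_\sigma$. By Stallings' theorem [St], the maps $i_0,i_1:F\to\pi_1(X_\sigma)$ given by the two ends become isomorphisms on pro-$p$ completions. Then $\phi_\sigma=i_0^{-1}i_1$ lies in $\mathcal A$, and the $y_i$ are the longitudes. By stacking and reflection, the $\phi_\sigma$ form a subgroup. If $L$ is the closure of $\sigma$, van Kampen's theorem gives
$$\widehat{G_L}=\langle x_1,\dots,x_n\mid [y_1,x_1],\dots,[y_n,x_n]\rangle .\tag{1.1.1}$$

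Define $\rho:\widehat F\to G$ by $\rho(x_i)=g_i$, and let $\mathcal A_\rho$ be the open subgroup $\{\phi\in\mathcal A\mid\rho\phi=\rho\}$. If $\phi_\sigma\in\mathcal A_\rho$, then $\rho$ factors through (1.1.1) and defines a cover of type $\mathbf g$.

Every cover of type $\mathbf g$ arises in this way. Since $G_L\to G$ is onto, we can choose paths from the base point to the $L_i$ for which the meridians map to the $g_i$ themselves. Make the paths disjoint and embedded, thicken them to a disc meeting each $L_i$ once positively, and cut $L$ open along the disc, as in [HL1].

1.2. *Two approximation lemmas.* We use the following result.

**Theorem 1.2.1** ([HL2]). *Every automorphism of $F/F^{(k)}$ which conjugates each $x_i$ and fixes $w$ is induced by a string link.*

**Lemma 1.2.2.** *The $\phi_\sigma$ are dense in $\mathcal A$.*

*Proof.* Let $\mathcal A_k$ be the subgroup acting trivially on $\widehat F/\widehat F^{(k+1)}$, so that $\mathcal A_1=\mathcal A$. In the free Lie ring $\bigoplus_k F^{(k)}/F^{(k+1)}$ on $X_1,\dots,X_n$, put
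$$\mathfrak D_k=\Big\{([Y_i,X_i])_i\ \Big|\ \deg Y_i=k,\ \sum_i[Y_i,X_i]=0\Big\}.$$
The centralizer of $X_i$ is spanned by $X_i$, so for $\phi\in\mathcal A_k$ we may take $y_i\in\widehat F^{(k)}$. Hence $\phi\mapsto(\phi(x_i)x_i^{-1})_i$ embeds $\mathcal A_k/\mathcal A_{k+1}$ in $\mathfrak D_k\otimes\mathbf Z_p$. By Theorem 1.2.1 for $F/F^{(k+2)}$, every element of $\mathfrak D_k$ comes from a string link. So the closure $\mathcal C$ of the $\phi_\sigma$ satisfies $\mathcal A_k\subset\mathcal C\mathcal A_{k+1}$ for all $k$, and $\mathcal C=\mathcal A$. $\square$

For $y=(y_1,\dots,y_n)\in\widehat F^n$, the map $x_i\mapsto y_ix_iy_i^{-1}$ is the identity on the Frattini quotient, so it defines an automorphism $\psi_y$ of $\widehat F$. Put $\Pi(y)=\psi_y(w)w^{-1}$.

**Lemma 1.2.3.** *Let $W$ be a normal subgroup of $\widehat F$. If $\Pi(y)\in[W,\widehat F]$, there are $y_i'\in Wy_i$ with $\Pi(y')=1$.*

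*Proof.* Put $W_1=W$ and $W_{k+1}=[W_k,\widehat F]$, and suppose $\Pi(y)\in W_{k+1}$. The commutator gives a bilinear map $W_k/W_{k+1}\times\widehat F/\widehat F'\to W_{k+1}/W_{k+2}$, whose values are central and generate the target. So $\Pi(y)^{-1}\equiv\prod_i[u_i,x_i]$ mod $W_{k+2}$ with $u_i\in W_k$. Replacing $y_i$ by $u_iy_i$ moves $\Pi(y)$ into $W_{k+2}$. This process converges because $W_k\subset\widehat F^{(k)}$. $\square$

## 2. The higher linking matrix of a $p$-group cover

2.1. *The module $K$.* Let $\Gamma$ be the pro-$p$ group $\langle x_1,\dots,x_n\mid x_1^{d_1},\dots,x_n^{d_n}\rangle$, and let $N$ be the kernel of $\rho:\Gamma\to G$. The kernel of the discrete free product $*_i\langle g_i\rangle\to G$ is free, and $N$ is its pro-$p$ completion. So $N$ is a free pro-$p$ group.

Put $P=\bigoplus_jR(g_j-1)\subset R^n$ and $s(a)=\sum_ja_j$. Then $s(P)=I$ and $K=P\cap\ker s$. With the pro-$p$ Fox derivatives $\partial_j$ [Ih], define
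$$D(u)=\big(\rho(\partial_ju)(g_j-1)\big)_j\in P .$$
This is the continuous crossed homomorphism with $D(x_j)=(g_j-1)\mathbf e_j$, and it factors through $\Gamma$. Since $R/R\nu_j\simeq R(g_j-1)$, the Crowell sequence of $\Gamma\to G$ [Mo2, Ch. 9] reads $0\to N/N'\to P\to I\to0$. Equivalently,
$$(D,\rho):\ \Gamma/N'\ \xrightarrow{\ \sim\ }\ \{(a,g)\in P\rtimes G\mid s(a)=g-1\},\qquad N/N'\simeq K.\tag{2.1.1}$$

Put $\mathbf t_0=0$ and $\mathbf t_i=\rho(w_i)^{-1}D(w_i)$, so that $g_i\mathbf t_i=\mathbf t_{i-1}+(g_i-1)\mathbf e_i$. Let $U$ be the matrix with rows
$$U_i=\mathbf t_i-\mathbf t_{i-1}=(1-\bar g_i)(\mathbf e_i-\mathbf t_{i-1}).$$
The $\mathbf t_i$ generate $P$, and so $\langle U\rangle=P$.

Let $\theta_i\in\mathbf Q[\langle g_i\rangle]$ take the value $\zeta/(\zeta-1)$ at each character $g_i\mapsto\zeta\ne1$, and the value $1/2$ at the trivial character. Then $\theta_i+\bar\theta_i=1$ and $(g_i-1)\theta_i=g_i-\nu_i/d_i$. Define $\Omega$ by
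$$\Omega_{ii}=\theta_i,\qquad\Omega_{ij}=1\ \ (i>j),\qquad\Omega_{ij}=0\ \ (i<j).$$
Note that $\Omega+\Omega^*=\mathbf 1\mathbf 1^*$. In particular $\Omega^*V=-\Omega V$ when $V$ has zero column sums.

**Lemma 2.1.2.** *Let $\Xi$ be a matrix with $n$ rows such that $\nu_i\Xi_i=0$ for all $i$. Then $\mathbf t_i\Omega\Xi=\Xi_1+\dots+\Xi_i$. Consequently $U\Omega\Xi=\Xi$ and $P\Omega\Xi=\langle\Xi\rangle$. Moreover $a\Omega U=a$ for all $a\in P$.*

*Proof.* We have $(g_i-1)\mathbf e_i\Omega\Xi=g_i\Xi_i+(g_i-1)\sum_{j<i}\Xi_j$, and the formula follows by induction on $i$. Taking $\Xi=U$ gives $\mathbf t_i\Omega U=\mathbf t_i$, which proves the last assertion. $\square$

2.2. *The matrix $V$.* We call $y\in\widehat F^n$ a *system of longitudes* if each $\ell_i=\rho(y_i)$ commutes with $g_i$.

**Definition 2.2.1.** Let $Z=Z(y)$ be the matrix with rows $Z_i=\ell_i\mathbf e_i-D(y_i)$. The *higher linking matrix* of $y$ is $V(y)=U(Z-1)$.

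For a multi-index $J=(j_1\cdots j_r)$, let $\hat\mu(Ji)$ be the Milnor number, that is, the coefficient of $(x_{j_1}-1)\cdots(x_{j_r}-1)$ in the Magnus expansion of $y_i$. With $X_J=(g_{j_1}-1)\cdots(g_{j_r}-1)$, we have
$$(Z-1)_{ij}=\delta_{ij}\sum_{|J|\ge1}\hat\mu(Ji)X_J-\sum_{|J|\ge0}\hat\mu(Jji)\,X_J\,(g_j-1).$$

Since $D(y_ix_iy_i^{-1})=(g_i-1)Z_i$, the crossed homomorphisms $D\circ\psi_y$ and $D(\cdot)Z$ agree on generators. Together with Lemma 2.1.2 this gives
$$D(\psi_y(u))=D(u)Z,\qquad aZ=a+a\Omega V\quad(a\in P).\tag{2.2.2}$$
So $V(y)$ depends only on $\psi_y$, and it does so continuously. For $\phi\in\mathcal A_\rho$ we write it $V(\phi)$.

**Theorem 2.2.3.** *If $M$ is the cover of type $\mathbf g$ given by a string link $\sigma$, then $H_1(M,\mathbf Z_p)\simeq K/\langle V(\phi_\sigma)\rangle$.*

*Proof.* The group $\pi_1(M)$ is the kernel of the map to $G$ from the quotient of $G_L$ by the $d_i$-th powers of the meridians. As $G$ is a $p$-group, (1.1.1) shows that the pro-$p$ completion of $\pi_1(M)$ is the quotient of $N$ by the normal closure in $\Gamma$ of the $[y_i,x_i]$. So $H_1(M,\mathbf Z_p)$ is the quotient of $K$ by the submodule generated by the elements $D([y_i,x_i])=D(x_i)(Z-1)$. This submodule is $P(Z-1)=\langle V\rangle$. $\square$

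If $G=\mathbf Z/p$ and all $g_i$ are equal, then $1-Z$ is the reduced Traldi matrix of [HMM] evaluated at $g_1-1$, and we recover their Theorem 4.1.1.

## 3. Admissible matrices

3.1. *The obstruction.* Let $y$ be a system of longitudes and $V=V(y)$. Since $\mathbf t_i(Z-1)=V_1+\dots+V_i$, the definition of $U$ gives
$$V_i=(1-\bar g_i)\Big((\ell_i-1)\mathbf e_i-D(y_i)-\sum_{j<i}V_j\Big).\tag{3.1.1}$$
Hence $V$ satisfies (A1). Its row sums vanish because $Z\mathbf 1=\mathbf 1$. The sum of its rows is $\rho(w)^{-1}D(\Pi(y))$. So (A2) holds if and only if the image of $\Pi(y)$ in $\Gamma$ lies in $N'$.

**Lemma 3.1.2.** *Every matrix $V$ satisfying* (A1) *and* (A2) *is $V(y)$ for some system of longitudes $y$.*

*Proof.* The rows of $V$ lie in $K$. By (A1), equation (3.1.1) holds with some $a_i\in P$ in place of $D(y_i)$. Applying $s$, we find that $1-\bar g_i$ kills $\ell_i-1-s(a_i)$. So this element is $\nu_ir$ for some $r\in R$, and taking augmentations shows $r\in I$. Write $r=s(a')$ with $a'\in P$, and replace $a_i$ by $a_i+\nu_ia'$. The equation still holds, and now $s(a_i)=\ell_i-1$. By (2.1.1) there is $y_i$ with $(D(y_i),\rho(y_i))=(a_i,\ell_i)$. Then $V(y)=V$ by (3.1.1) and induction on $i$. $\square$

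Since $N$ is free, $N'/[N',\Gamma]$ is the module of coinvariants $(\Lambda^2K)_G$, with $[u,u']$ corresponding to $D(u)\wedge D(u')$. If $V(y)$ satisfies (A2), let $o(y)\in(\Lambda^2K)_G$ be the class of $\Pi(y)$. Let $\mathcal I\subset(\Lambda^2K)_G$ be the span of the elements $\nu_ik\wedge k$, for $k\in K$ and $1\le i\le n$.

**Lemma 3.1.3.** *The group $\mathcal I$ is finite. If $V$ satisfies* (A1) *and* (A2), *then $\{o(y)\mid V(y)=V\}$ is a coset of $\mathcal I$.*

*Proof.* By (2.1.1) and (2.2.2), $V(y')=V(y)$ if and only if $y_i'=y_ic_i$, where $c_i$ commutes with $x_i$ in $\Gamma/N'$. In that case $o(y')=o(y)+\sum_i[c_i,x_i]$. The map $c\mapsto[c,x_i]$ is a continuous homomorphism from the centralizer of $x_i$ in $\Gamma/N'$ to $(\Lambda^2K)_G$. Its image is killed by $d_i$, since $x_i^{d_i}=1$. It remains to show that this image consists of the elements $-\nu_ik\wedge k$.

Let $(a,\ell)$ commute with $x_i$. Then $(\ell-1)\mathbf e_i-a$ is killed by $g_i-1$, so it lies in $\nu_iR^n$. Consider its image in the permutation module $R^n/P=\bigoplus_j\mathbf Z_p[G/\langle g_j\rangle]$. The coefficient of the trivial coset in the $i$-th summand is divisible by $d_i$, because $g_i$ fixes this coset. That coefficient is $-1$ unless $\ell\in\langle g_i\rangle$. After multiplying by a power of $x_i$, we may therefore assume that $\ell=1$ and $a=\nu_ib\in K$, with $b\in R^n$.

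On a permutation module the kernel of $\nu_i$ is the image of $g_i-1$, so we may take $b\in P$. As $\nu_is(b)=0$, we can write $s(b)=(g_i-1)(r+s(b'))$ with $r\in\mathbf Z_p$ and $b'\in P$. Then $k=b-(g_i-1)(r\mathbf e_i+b')$ lies in $K$, and $a=\nu_ik$.

Finally, let $k\in K$ be the class of $u\in N$. The element $c=(ux_i)^{d_i}\in N$ has class $\nu_ik$ and commutes with $ux_i$ in $\Gamma$. So $[c,x_i]=-[c,u]=-\nu_ik\wedge k$ in $(\Lambda^2K)_G$. $\square$

**Definition 3.1.4.** For $V$ satisfying (A1) and (A2), the *obstruction* $o(V)\in(\Lambda^2K)_G/\mathcal I$ is the class of $o(y)$, for any $y$ with $V(y)=V$.

**Theorem 3.1.5.** *A matrix is of the form $V(\phi)$ with $\phi\in\mathcal A_\rho$ if and only if it satisfies* (A1), (A2) *and* (A4).

*Proof.* The conditions are necessary because $\Pi(y)=1$. Conversely, by Lemmas 3.1.2 and 3.1.3 we can choose $y$ with $V(y)=V$ and $o(y)=0$. Let $W\subset\widehat F$ be the preimage of $N'$. Modulo $[W,\widehat F]$, the element $\Pi(y)$ lies in the kernel of $\widehat F\to\Gamma$, and this kernel is central and generated by the $x_i^{d_i}$. So $\Pi(y)\equiv\prod_ix_i^{d_ia_i}$ mod $[W,\widehat F]$ with $a_i\in\mathbf Z_p$. Since $\Pi(y)\in\widehat F'$, all $a_i$ vanish. Lemma 1.2.3 now gives $y'$ with $\psi_{y'}\in\mathcal A_\rho$ and $V(y')=V$. $\square$

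3.2. *The obstruction and unitarity.* Put $\delta(V)=V^*-V+V^*\Omega V$, so that (A3) says $\delta(V)=0$. For $a,b\in R^n$ put $\{a,b\}=a^*b-b^*a\in M_n(R)$. This pairing is alternating and satisfies $\{a,rb\}=\{\bar ra,b\}$. It therefore induces a map $\beta:(\Lambda^2K)_G\to M_n(R)$.

The map $\beta\otimes\mathbf Q$ is injective. Indeed, $\Lambda^2K$ embeds in $R^n\otimes R^n$, taking coinvariants is exact over $\mathbf Q_p$, and $a\otimes b\mapsto a^*b$ identifies $(R^n\otimes R^n)_G$ with $M_n(R)$.

**Proposition 3.2.1.** *If $V=V(y)$ satisfies* (A2), *then $\beta(o(y))=\delta(V)$. Hence* (A3) *holds if and only if $o(V)$ has finite order.*

*Proof.* Give $R^n\times M_n(R)\times G$ the structure of a pro-$p$ group by
$$(a,\alpha,g)(a',\alpha',g')=(a+ga',\ \alpha+\alpha'+\{a,ga'\},\ gg').$$
For $z\in R^n$ put
$$\kappa_i(z)=(-z,0,1)(0,0,g_i)(z,0,1)=\big((g_i-1)z,\,-\{z,g_iz\},\,g_i\big).$$
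Sending $x_i$ to $\kappa_i(\mathbf e_i)$ defines a homomorphism on $\Gamma$, of the form $\eta(u)=(D(u),\alpha(u),\rho(u))$. For $u,u'\in N$ we have $\alpha([u,u'])=2\{D(u),D(u')\}$. Since $\psi_y(w)=\Pi(y)w$, it follows that
$$\alpha(\psi_y(w))-\alpha(w)=2\beta(o(y)).$$

We now compute the left side. First,
$$\alpha(w_i)-\alpha(w_{i-1})=\{\mathbf t_{i-1}-\mathbf e_i,(g_i-1)\mathbf e_i\}=\{U_i,\mathbf e_i\},$$
so $\alpha(w)=U^*-U$. Next, $\eta(y_i)(-\mathbf e_i,0,1)=(-Z_i,0,1)(0,\alpha_i,\ell_i)$ for some $\alpha_i$, and the last factor commutes with $(0,0,g_i)$. Hence $\eta(\psi_y(x_i))=\kappa_i(Z_i)$. This is the image of $\eta(x_i)$ under the endomorphism $(a,\alpha,g)\mapsto(aZ,Z^*\alpha Z,g)$. Therefore
$$\alpha(\psi_y(w))=Z^*(U^*-U)Z=Y-Y^*,\qquad Y=(U+V)^*Z .$$
The rows of $U^*$ and $V^*$ lie in $P$. So (2.2.2) gives $Y=U^*+V^*+(U^*+V^*)\Omega V$, and Lemma 2.1.2 gives $U^*\Omega V=-(V^*\Omega U)^*=-V$. Thus $Y=U^*+\delta(V)$. As $\delta(V)^*=-\delta(V)$, the left side equals $2\delta(V)$. $\square$

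In particular (A4) implies (A3). By Theorem 3.1.5, *the admissible matrices are exactly the $V(\phi)$ with $\phi\in\mathcal A_\rho$.*

**Proposition 3.2.2.** *If $p$ is odd or $G$ is cyclic, then $(\Lambda^2K)_G$ is torsion free. In these cases* (A4) *follows from* (A1)–(A3).

*Proof.* Let $p$ be odd. The torsion subgroup is the Tate group $\hat H^{-1}(G,\Lambda^2K)$. Put $\mathcal X=\bigsqcup_jG/\langle g_j\rangle$, and let $\Delta$ be the kernel of the augmentation $\mathbf Z_p[\mathcal X]\to\mathbf Z_p$. Let $R^n_0$ be the kernel of $s:R^n\to R$, which is a free module. The snake lemma gives $0\to K\to R^n_0\to\Delta\to0$, and hence the Koszul exact sequence
$$0\to\Lambda^2K\to\Lambda^2R^n_0\to R^n_0\otimes\Delta\to\operatorname{Sym}^2\Delta\to0 .$$
The two middle terms are projective, since $2$ is invertible. So the torsion subgroup is isomorphic to $H_2(G,\operatorname{Sym}^2\Delta)$.

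Now $\operatorname{Sym}^2\Delta$ is the kernel of the map $\operatorname{Sym}^2\mathbf Z_p[\mathcal X]\to\mathbf Z_p[\mathcal X]$ given by $uv\mapsto u+v$ for $u,v\in\mathcal X$. This map is split by $u\mapsto u^2/2$. Thus $\operatorname{Sym}^2\Delta$ is a summand of the permutation module on unordered pairs from $\mathcal X$. The stabilizer of a pair has odd order, so it fixes both points and is cyclic. The group $H_2$ vanishes by Shapiro's lemma.

Let $p=2$ and let $G$ be cyclic. Some $g_{i_0}$ generates $G$, so $K\simeq\bigoplus_{i\ne i_0}\mathcal O_i$ with $\mathcal O_i=R/R\nu_i$. The module $(\mathcal O_i\otimes\mathcal O_j)_G=R/(\nu_i,\nu_j)$ is torsion free, since one of $\nu_i,\nu_j$ divides the other.

The module $(\Lambda^2\mathcal O_i)_G$ is the quotient of $R$ by the $\mathbf Z_p$-span of $R\nu_i$, of $1$, and of the elements $g+\bar g$. The unique involution of $G$ occurs in $\nu_i$, so this span is $R\nu_i+R^+$, where $R^+=\{a\mid\bar a=a\}$. If $2a$ lies in it, then $a-\bar a\in R\nu_i$. The bar permutes a basis of $R\nu_i$, so $a-\bar a=b-\bar b$ with $b\in R\nu_i$. Hence $a\in R\nu_i+R^+$, and the quotient is torsion free. $\square$

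3.3. *Hermitian matrices.* We shall use the Cayley transform in the following form. Suppose that square matrices satisfy $V=B+B\Theta V$. Then $Y=1+\Theta V$ has inverse $1-\Theta B$, and $BY=V$. Hence
$$Y^*(B-B^*)Y=V-V^*-V^*(\Theta-\Theta^*)V.\tag{3.3.1}$$
If $\Theta=\Omega/2$ and $V$ satisfies (A2), the right side is $-\delta(V)$.

**Proposition 3.3.2.** *Let $p$ be odd. There is a bijection $V\mapsto B$ from the admissible matrices onto the hermitian matrices with zero row sums which satisfy* (B), *and $\langle B\rangle=\langle V\rangle$.*

*Proof.* Let $\mathcal M$ be the set of matrices with $A_{ij}\in(g_i-1)R\cap R(g_j-1)$. Let $\mathcal J$ be the subset with $A_{ij}\in(g_i-1)R(g_j-1)$. For $A,A'\in\mathcal M$ write $A_{ij}=r(g_j-1)$ and $A'_{jk}=(g_j-1)r'$. Then
$$A_{ij}\theta_jA'_{jk}=rg_jA'_{jk}=A_{ij}g_jr'.$$
It follows that $\mathcal M$ is a ring under $A\circ A'=A\Omega A'$, with unit $U$, and that $\mathcal J$ is an ideal.

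Fix the $\ell_i$. For $r_i\in\mathbf Z_p[\langle\ell_i\rangle]$ put $[r]=\operatorname{diag}((1-\bar g_i)r_i)$. Then $[r]\circ[r']\equiv[rr']$ mod $\mathcal J$.

Suppose $A\equiv[r]$ with all $r_i\in I$. Then $P\Omega A=\langle A\rangle\subset IP$, so the powers of $A$ in $\mathcal M$ tend to zero. Thus $f(A)\in\mathcal M$ is defined for every $f\in X\mathbf Z_p[[X]]$. We have $f(A)\equiv[f(r)]$ and $\langle f(A)\rangle\subset\langle A\rangle$, and $f(A)$ satisfies (A2) if $A$ does.

Apply this to the mutually inverse series $f=X/(1+X/2)$ and $X/(1-X/2)$, and put $B=f(V)$. Condition (A1) says $V\equiv[\ell-1]$. It corresponds to $B\equiv[2(\ell-1)/(\ell+1)]$, which is (B) because $g_i-\bar g_i-2(1-\bar g_i)=\bar g_i(g_i-1)^2$. Finally $V=B+\frac12B\Omega V$, so (A3) is equivalent to $B=B^*$ by (3.3.1). Proposition 3.2.2 completes the proof. $\square$

## 4. Galois module structure of the $p$-homology group of a $p$-group cover

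Lemma 1.2.2 realizes an admissible matrix by a string link modulo any power of $p$. This is enough for finite modules. To treat all modules we need exact realization.

Put $K_{\mathbf Z}=K\cap\mathbf Z[G]^n$ and $K_{\mathbf Q}=K_{\mathbf Z}\otimes\mathbf Q$, and let $K_{\mathbf Q_p}=K_{\mathbf Z}\otimes\mathbf Q_p$. We call a matrix $V$ over $\mathbf Q_p[G]$ *unitary* if the rows of $V$ and $V^*$ lie in $K_{\mathbf Q_p}$ and $\delta(V)=0$.

4.1. *Surgery on the trivial string link.* Let $\Sigma$ be the branched $G$-cover of the disc defined by $\rho$. Let $*$ be the fibre over the base point, with a chosen point $\tilde *$. Let $\gamma_j$ be the arc from the base point to the $j$-th puncture which defines $x_j$, and let $\tilde\gamma_j$ be its lift from $\tilde *$. The preimage of $\bigcup_j\gamma_j$ is a spine of $\Sigma$. So $a\mapsto-\sum_ja_j\tilde\gamma_j$ identifies $P\cap\mathbf Z[G]^n$ with $H_1(\Sigma,*)$, and $K_{\mathbf Z}$ with $H_1(\Sigma)$. The lift of a loop $u$ has class $D(u)$.

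For a suitable orientation of $\Sigma$, the intersection pairing is
$$\sum_{g\in G}(a\cdot gk)\,g=a\Omega k^*\qquad(a\in H_1(\Sigma,*),\ k\in H_1(\Sigma)).\tag{4.1.1}$$
To see this, note that $\mathbf t_i$ is the lift ending at $\tilde *$ of the simple loop $w_i$. This loop leaves the base point before $\gamma_1$ and returns just after $\gamma_i$. Push the common endpoint of the arcs into the sector which follows all the arcs and the loop. The loop then crosses each of $\gamma_1,\dots,\gamma_i$ once, near its end and with the same sign, and it misses the other arcs. So for $a=\mathbf t_i$ the left side is $\bar k_1+\dots+\bar k_i$. By Lemma 2.1.2, so is the right side.

**Lemma 4.1.2.** *Suppose $\phi_\sigma\in\mathcal A_\rho$, and let $\widetilde X$ be the $G$-cover of $D^2\times[0,1]$ branched along $\sigma$. The two ends induce isomorphisms $i_0,i_1:P\to H_1(\widetilde X,*\times[0,1];\mathbf Z_p)$, with $i_1(a)=i_0(aZ)$. The matrix $V(\phi_\sigma)$ is rational.*

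*Proof.* The homology group is the universal target for crossed homomorphisms from $\pi_1(X_\sigma)$ to finitely generated $R$-modules which kill the $d_i$-th powers of the meridians. Such crossed homomorphisms factor through the pro-$p$ completion. So $i_0$ and $i_1$ are isomorphisms, and the formula follows from (2.2.2). Both maps are defined over $\mathbf Z$. Hence $i_0^{-1}i_1$ is defined over $\mathbf Q$, and $V=UZ-U$ is rational. $\square$

Let $c=c_1\cup\dots\cup c_r$ be a framed oriented link in the exterior of the trivial string link. Assume that its components lift to closed curves, and choose lifts $\tilde c_a\subset\Sigma\times[0,1]$. Let $k$ be the $r\times n$ matrix whose rows are their classes in $K_{\mathbf Z}$.

For a cycle $z$ disjoint from all the lifts, put $\operatorname{lk}(z,c_b)=\sum_gn_g\,g$. Here $n_g$ counts the crossings of $z$ over $g\tilde c_b$ in the projection to $\Sigma$, with the signs of the intersection number. Let $\Lambda_{ab}=\operatorname{lk}(\tilde c_a',c_b)$, where $\tilde c_a'$ is the framing curve. Each crossing is either an overcrossing or an undercrossing, so (4.1.1) gives
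$$\Lambda-\Lambda^*=k\Omega k^*.\tag{4.1.3}$$
Up to sign, $\epsilon(\Lambda)$ is the ordinary linking matrix of $c$.

**Lemma 4.1.4.** *Suppose that $c$ is a trivial link in $D^2\times[0,1]$ with framings $\pm1$. Surgery on $c$ turns the trivial string link into a string link $\sigma$ with $\phi_\sigma\in\mathcal A_\rho$ and $V(\phi_\sigma)=-k^*\Lambda^{-1}k$.*

*Proof.* The surgered manifold is $D^2\times[0,1]$ relative to its boundary. The cover extends over the surgery solid tori, so $\phi_\sigma\in\mathcal A_\rho$.

Let $\mathbf m$ be the column of suitably oriented meridians of the $\tilde c_b$. Pushing a cycle $z$ down to $\Sigma\times0$ shows that, in the complement of the lifts, $z$ is homologous to its projection plus $\sum_b\operatorname{lk}(z,c_b)\mathbf m_b$. After the surgery we therefore have
$$i_0(k)+\Lambda\mathbf m=0,\qquad i_1(a)=i_0(a)+a\Omega k^*\mathbf m .$$
The matrix $\Lambda$ is invertible over $R$, because $\epsilon(\Lambda)$ is invertible. By Lemma 4.1.2, $aZ=a-a\Omega k^*\Lambda^{-1}k$ for $a\in P$. Take for $a$ the rows of $U$, and use $U\Omega k^*=k^*$. $\square$

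**Proposition 4.1.5.** *There is an integer $m_0$ such that every rational unitary matrix in $p^{m_0}M_n(R)$ is $V(\phi_\sigma)$ for some string link $\sigma$.*

*Proof.* Let $V$ be rational, unitary and $p$-adically small. Then $B=(1+\frac12V\Omega)^{-1}V$ is rational and small, and its rows lie in $K_{\mathbf Q}$. It is hermitian by (3.3.1). Moreover $V$ is the only solution of $V=B+\frac12B\Omega V$.

The matrices $u^*u$ with $u\in2K_{\mathbf Z}$ span the $\mathbf Q$-space of hermitian matrices with rows in $K_{\mathbf Q}$. Indeed, let $Q=Q^*$ be the matrix of the orthogonal projection of $\mathbf Q[G]^n$ onto $K_{\mathbf Q}$. Any $B$ in this space satisfies $2B=\sum_i(Q_i^*B_i+B_i^*Q_i)$, where $Q_i^*$ and $B_i^*$ are the adjoints of the rows, and we polarize each term.

It follows that a sufficiently small $B$ is a $\mathbf Z_{(p)}$-linear combination of the $u^*u$. So we can write
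$$dB=k^*Sk,$$
where $k$ has rows in $2K_{\mathbf Z}$, the matrix $S$ is diagonal with entries $\pm1$, and $d\equiv1$ mod $p|G|$. Put $d'=(1-d)/|G|$ and
$$\Lambda=\tfrac12k\Omega k^*-(d+d'\nu)S .$$
Then $\epsilon(\Lambda)=-S$. We construct a link $c$ as in Lemma 4.1.4 with matrices $k$ and $\Lambda$.

Start with any framed link whose matrix of classes is $k/2$, and let $\Lambda_0$ be its linking matrix. Replace each component by its $(2,1)$-cable. The classes become $k$, and the linking matrix becomes $4\Lambda_0$ plus an integral diagonal matrix. By (4.1.3),
$$\Lambda-4\Lambda_0=-2(\Lambda_0+\Lambda_0^*)-(d+d'\nu)S .$$
Since $d'$ is even when $p=2$, this is an integral diagonal matrix plus a matrix $A+A^*$ with $A\in M_r(\mathbf Z[G])$.

Consider a crossing change between $c_a$ and $c_b$, made along an arc whose lift joins $\tilde c_a$ to $g\tilde c_b$. It preserves $k$ and adds $\pm(gE_{ab}+\bar gE_{ba})$ to the linking matrix, apart from a change of framing. Every $g$ and both signs are possible. Changes of framing add arbitrary integral diagonal matrices. So we can make the linking matrix equal to $\Lambda$.

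Next, make $c$ trivial in $D^2\times[0,1]$ by further crossing changes. Each guiding arc may first be pulled across the strings. This does not affect the resulting link type in $D^2\times[0,1]$, and since the $g_i$ generate $G$, it allows us to arrange $g=1$. The linking matrix then changes only by a matrix over $\mathbf Z$. Choose the final framings so that the augmentation is $-S$ again. The change is then zero.

By Lemma 4.1.4 we obtain a string link with matrix $V'=-k^*\Lambda^{-1}k$. Since $k^*\nu=0$,
$$B+\tfrac12B\Omega V'=\tfrac1dk^*S\big(\Lambda-\tfrac12k\Omega k^*\big)\Lambda^{-1}k=V'.$$
Hence $V'=V$. $\square$

4.2. *The matrices of string links.* Put $V\bullet V'=V+V'+V\Omega V'$. This operation is associative with unit $0$, and (2.2.2) gives $V(\phi'\phi)=V(\phi)\bullet V(\phi')$. It preserves unitary matrices. Indeed, with $Y=1+\Omega V'$, expanding under (A2) gives
$$\delta(V\bullet V')=\delta(V')+Y^*\delta(V)Y .$$

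**Theorem 4.2.1.** *Every rational unitary matrix sufficiently close to a given admissible matrix is $V(\phi_\sigma)$ for some string link $\sigma$. In particular, the higher linking matrices of covers of type $\mathbf g$ are exactly the rational admissible matrices.*

*Proof.* Let $V=V(\phi)$ be admissible. By Lemma 1.2.2 there is a string link automorphism $\phi_0\in\mathcal A_\rho$ so close to $\phi$ that $V\bullet V(\phi_0^{-1})\in p^{m_0}M_n(R)$. Let $V'$ be rational, unitary and close to $V$. Then $V'\bullet V(\phi_0^{-1})$ is rational and unitary, and it also lies in $p^{m_0}M_n(R)$. By Proposition 4.1.5 it equals $V(\phi_1)$ for a string link automorphism $\phi_1$. Thus $V'=V(\phi_0\phi_1)$. The last assertion now follows from Lemma 4.1.2. $\square$

4.3. *The modules which occur.* It remains to replace an admissible matrix by a rational one without changing its cokernel.

**Lemma 4.3.1.** *If $V$ is admissible, the $\mathbf Q_p[G]$-module $\mathcal L=\langle V\rangle\otimes\mathbf Q$ is isomorphic to the scalar extension of a $\mathbf Q[G]$-module.*

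*Proof.* The character of $\mathcal L$ takes values in $\mathbf Q_p\cap\mathbf Q(\zeta_{|G|})=\mathbf Q$. So it suffices to show that each absolutely irreducible representation $\chi$ occurs with multiplicity divisible by its Schur index over $\mathbf Q$. By Roquette's theorem ([Ro], [Ol, Theorem 9.1]), this index is $1$ or $2$, and it is $2$ only if $p=2$ and $\chi$ is symplectic.

Let $\chi$ have index $2$. Its multiplicity in $\mathcal L$ is $r=\operatorname{rank}\chi(V)$. There is an invertible alternating matrix $J$ with $\chi(A^*)=J\chi(A)^TJ^{-1}$ for all $n\times n$ matrices $A$. Put $v=\chi(V)J$ and $\omega=J^{-1}\chi(\Omega)$. Then (A3) becomes
$$v+v^T=-v^T\omega v .$$
So $v$ and $v^T$ have the same row space. Hence $v=\kappa^Ta\kappa$, where $\kappa$ has $r$ independent rows and $a$ is invertible. The equation gives $a=-a^T(1+\kappa\omega\kappa^Ta)$. Taking determinants, we find
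$$\det\chi(1+\Omega V)=\det(1+\omega v)=(-1)^r.$$
Thus the parity of $r$ is locally constant on admissible matrices. It is even for the rational matrices $V(\phi_\sigma)$, and these are dense. $\square$

**Lemma 4.3.2.** *Arbitrarily close to an admissible matrix $V$ there are rational unitary matrices $V'$ with $K/\langle V'\rangle\simeq K/\langle V\rangle$.*

*Proof.* By Lemma 4.3.1 there is a rational idempotent matrix $Q=Q^*$ with $\mathbf Q_p[G]^nQ\simeq\mathcal L$. Write this isomorphism as $x\mapsto xk$ with $k=Qk$, and choose a matrix $\lambda$ with $k\lambda=Q$.

By (A3), $V^*=(1-V^*\Omega)V$, so the rows of $V^*$ also lie in $\mathcal L$. Hence $V=k^*Ak$, where $A=Q\lambda^*V\lambda Q$. Since the rows of $V$ span $\mathcal L$, the element $A$ is invertible in the algebra $QM_n(\mathbf Q_p[G])Q$. Now (A3) says that $(A^*)^{-1}-A^{-1}=k\Omega k^*$. Therefore
$$V=k^*\big(C-\tfrac12k\Omega k^*\big)^{-1}k,\qquad C=C^*=QCQ,$$
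the inverse being taken in that algebra.

Approximate $k$ by a matrix $k'=Qk'$ with rows in $K_{\mathbf Q}$, and approximate $C$ by a rational hermitian matrix $C'=QC'Q$. The same formula defines a rational unitary matrix $V'$ close to $V$. Its rows lie in $K$, and their $\mathbf Q_p[G]$-span $\mathcal L'$ satisfies $\dim\mathcal L'\le\dim\mathcal L$.

Fix a $\mathbf Q_p[G]$-linear map $\tau:K_{\mathbf Q_p}\to\mathbf Q_p[G]^n$ with $\tau(x)V=x$ for $x\in\mathcal L$. Put $f(x)=x+\tau(x)(V'-V)$. As $V'\to V$ the map $f$ tends to the identity, so it is eventually an automorphism of $K$. It maps $\mathcal L$ into $\mathcal L'$, and hence onto $\mathcal L'$. The elements $f^{-1}(V_i')$ thus lie in $\mathcal L$ and tend to $V_i$. Eventually they lie in $V_i+p\langle V\rangle$, and then $f^{-1}\langle V'\rangle=\langle V\rangle$ by Nakayama's lemma. $\square$

Our main theorem is the following.

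**Theorem 4.3.3.** *Let $p$ be any prime, let $G$ be a finite $p$-group generated by nontrivial elements $g_1,\dots,g_n$, and let $H$ be a $\mathbf Z_p[G]$-module. The following are equivalent.*

1. *$H\simeq H_1(M,\mathbf Z_p)$ for some cover $M\to S^3$ of type $\mathbf g$.*
2. *$H\simeq K/\langle V\rangle$ for some admissible matrix $V$.*

*If $p$ is odd or $G$ is cyclic,* (A4) *may be omitted from* (2). *If $p$ is odd, the conditions are also equivalent to:*

3. *$H\simeq K/\langle B\rangle$ for some hermitian matrix $B\in M_n(R)$ with zero row sums which satisfies* (B).

*Proof.* Theorems 2.2.3 and 3.1.5, with Proposition 3.2.1, show that (1) implies (2). Given (2), choose $V'$ close to $V$ as in Lemma 4.3.2. By Theorem 4.2.1 it is the matrix of a string link, and Theorem 2.2.3 gives (1). The other assertions are Propositions 3.2.2 and 3.3.2. $\square$

**Corollary 4.3.4.** *Up to isomorphism, the $\mathbf Q[G]$-modules $H_1(M,\mathbf Q)$ of covers of type $\mathbf g$ are exactly the quotients of $K_{\mathbf Q}$. In particular, every type contains a rational homology sphere.*

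*Proof.* A $\mathbf Q[G]$-module is determined by its extension to $\mathbf Q_p$. So necessity follows from Theorem 2.2.3 and Lemma 4.1.2. Conversely, let $Q$ be the orthogonal projection onto a submodule of $K_{\mathbf Q}$, and put $B=p^mQ$ with $m$ large. Apply Proposition 4.1.5 to $V=(1-\frac12B\Omega)^{-1}B$, whose rows span that submodule. $\square$

## 5. Cyclic covers and examples

5.1. *$p^m$-fold cyclic covers.* Let $G=\langle t\rangle$ have order $p^m$, and suppose that every $g_i$ generates $G$. Put $\mathcal O=R/(\nu)$, $\mathcal O_{\mathbf Q}=\mathcal O\otimes\mathbf Q$ and $\pi=t-1$. Then $\pi$ is invertible in $\mathcal O_{\mathbf Q}$, and $\mathcal O/\pi\mathcal O=\mathbf Z/p^m$. The projection $R\to\mathcal O$ identifies $I$ with $\pi\mathcal O$.

**Lemma 5.1.1.** *If $x\in\pi^{-1}\mathcal O$ and $\bar x=-x$, then $x=u-\bar u$ for some $u\in\pi^{-1}\mathcal O$.*

*Proof.* For odd $p$ take $u=x/2$. Let $p=2$, and write $x=a/\pi$ with $a\in R$. The hypothesis says that $a-t\bar a\in\mathbf Z_2\nu$. Taking augmentations gives $a=t\bar a$. The involution $g\mapsto t\bar g$ of $G$ has no fixed point, so $a=b+t\bar b$ for some $b\in R$. Take $u=b/\pi$. $\square$

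**Theorem 5.1.2.** (1) *The modules $H_1(M,\mathbf Z_p)$ of covers of type $\mathbf g$ are exactly the modules $\mathcal O^{n-1}/\langle\pi A\rangle$ with $A=A^*\in M_{n-1}(\mathcal O)$.*

(2) *A finite $R$-module $H$ occurs if and only if $\nu H=0$, $\ H/\pi H\simeq(\mathbf Z/p^m)^{n-1}$, and there is a nonsingular symmetric $G$-invariant pairing $\lambda:H\times H\to\mathbf Q_p/\mathbf Z_p$.*

*Proof.* (1) Let $T=(1_{n-1}\mid-\mathbf 1)$, a matrix with $n-1$ rows and $n$ columns. Conditions (A1) and (A2) say that $V=T^*V_0T$ with $V_0\in M_{n-1}(\pi^2\mathcal O)$. Then $K/\langle V\rangle\simeq\pi\mathcal O^{n-1}/\langle V_0\rangle$. Condition (A3) becomes $V_0-V_0^*=V_0^*\Omega_0V_0$, where $\Omega_0=T\Omega T^*$.

The matrix $\Omega_0$ is skew-hermitian with entries in $\pi^{-1}\mathcal O$. By Lemma 5.1.1, $\Omega_0=\Theta-\Theta^*$ with $\Theta\in M_{n-1}(\pi^{-1}\mathcal O)$. The map $V_0\mapsto B=(1+V_0\Theta)^{-1}V_0$ is a bijection of $M_{n-1}(\pi^2\mathcal O)$ which preserves row modules. By (3.3.1), it takes the solutions of (A3) onto the hermitian matrices. Write $B=\pi\bar\pi A$ and apply Theorem 4.3.3.

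(2) The first two conditions are necessary by (1), and the linking form of $M$ gives the third. Conversely, assume all three. The sum $\sum_g\lambda(x,gy)g$ has augmentation zero. It therefore defines a nonsingular hermitian form on $H$ with values in $I\otimes\mathbf Q_p/\mathbf Z_p=\mathcal O_{\mathbf Q}/\pi\mathcal O$. Dividing by $\pi\bar\pi$ gives one with values in $\mathcal O_{\mathbf Q}/\pi^{-1}\mathcal O$.

By the second condition, $H=\mathcal O^{n-1}/\mathcal R$ with $\mathcal R\subset\pi\mathcal O^{n-1}$. Lift the Gram matrix of the generators to a hermitian matrix $C$ over $\mathcal O_{\mathbf Q}$, using Lemma 5.1.1 on the diagonal. Put
$$\mathcal R'=\{a\in\mathcal O_{\mathbf Q}^{n-1}\mid aC\in\pi^{-1}\mathcal O^{n-1}\}.$$
Nonsingularity gives $\mathcal R'\cap\mathcal O^{n-1}=\mathcal R$.

Suppose that $a\in\mathcal R'$ is not integral, and let $j\ge1$ be minimal with $\pi^ja$ integral. Then $\pi^ja\in\mathcal R\subset\pi\mathcal O^{n-1}$, which contradicts minimality. So $\mathcal R'=\mathcal R$. It follows that $C$ is invertible and that $\mathcal R=\langle\pi^{-1}C^{-1}\rangle$. Since $\mathcal R\subset\pi\mathcal O^{n-1}$, we have $C^{-1}=\pi\bar\pi A$ with $A$ hermitian over $\mathcal O$. Thus $\mathcal R=\langle\pi A\rangle$, and (1) applies. $\square$

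5.2. *$p$-fold cyclic covers.* Let $m=1$. Then $\mathcal O=\mathbf Z_p[\zeta]$ is a discrete valuation ring with maximal ideal $\mathfrak p=(\pi)$. We put $\mathfrak p^\infty=0$.

**Corollary 5.2.1.** *The modules $H_1(M,\mathbf Z_p)$ have the form $\bigoplus_{i=1}^{n-1}\mathcal O/\mathfrak p^{a_i}$ with $1\le a_i\le\infty$. For $p=2$ all such modules occur. For odd $p$ such a module occurs if and only if the ranks $e_k=\#\{i\mid a_i\ge k\}$ satisfy*
$$e_{2j}\equiv e_{2j+1}\pmod 2\qquad(j\ge1).$$

*Proof.* For $p=2$ the involution on $\mathcal O$ is trivial, and we may take $A$ diagonal in Theorem 5.1.2.

For odd $p$, the uniformizer $\varpi=\zeta-\bar\zeta$ satisfies $\bar\varpi=-\varpi$. Write a nonzero hermitian matrix as $A=\varpi^bA'$ with $A'\not\equiv0$ mod $\mathfrak p$. The reduction of $A'$ is symmetric for even $b$ and alternating for odd $b$. Split off an orthogonal block on which $A'$ is invertible, of size the rank of this reduction, and continue. This shows that each elementary divisor $\varpi^b$ with $b$ odd has even multiplicity. The corresponding exponent is $a_i=b+1$, so the congruences are necessary.

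For the converse, take sums of the blocks $(0)$, $(\varpi^{2j-2})$ and $\varpi^{2j-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ with $j\ge1$. $\square$

For $n=2$ and $p$ odd this gives $e_3=e_2$. The criterion (4.2.2.2) in the arXiv version of [HMM] should therefore be read for $p=2$ only.

5.3. *Examples.*

**1.** Let $p$ be odd, let $n=2$, and let $G=\langle g_1\rangle\times\langle g_2\rangle\simeq(\mathbf Z/p)^2$. Put $u=\mathbf e_1-\mathbf e_2$ and $\mathcal O'=R/(\nu_1,\nu_2)$. Then $K$ is free of rank one over $\mathcal O'$, with generator $(g_1-\bar g_1)(g_2-\bar g_2)u$. The matrices in Theorem 4.3.3(3) have the form $B=(g_1-\bar g_1)(g_2-\bar g_2)f\,u^*u$. So the modules which occur are exactly the $\mathcal O'/(f)$, where $f=\bar f$ and, for some integer $l$,
$$f\equiv\varphi_l(g_2)\bmod(g_1-1),\qquad f\equiv\varphi_l(g_1)\bmod(g_2-1),\qquad\varphi_l(t)=\frac{t^l-1}{(t^l+1)(t-t^{-1})}.$$
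The same $l$ serves in both congruences, since $\varphi_l(1)=l/4$ and only $l$ mod $p$ matters. Thus (B) plays the role of the Torres conditions.

**2.** Let $p=2$, let $n=3$, and let $G=(\mathbf Z/2)^3$ with basis $g_1,g_2,g_3$. Put
$$\xi=(g_1-1)(g_2-1)(g_3+1),\qquad u=\mathbf e_1-\mathbf e_2,\qquad V^{(c)}=c\,\xi\,u^*u\quad(c\in\mathbf Z_2).$$
For even $c$, the matrix $V^{(c)}$ satisfies (A1) with $\ell_i=1$, and it satisfies (A2). It also satisfies (A3), because it is hermitian and $\xi\,u\Omega u^*=\xi(\theta_1+\theta_2-1)=0$. We show that *the module $H=K/\langle V^{(2)}\rangle$ is nevertheless not $H_1(M,\mathbf Z_2)$ for any cover of type $\mathbf g$.*

In $\Gamma$ put $z=x_1x_2$ and $v=x_3z^2x_3z^2$. Then $z^2=[x_1,x_2]$ and $D(v)=-\xi u$. For even $c$, (3.1.1) shows that $V^{(c)}=V(y)$, where $y$ lifts $(v^{c/2},v^{c/2},1)$. Since $\Pi(y)=[v^{c/2},z]$ in $\Gamma$, the class $o(y)$ is $c/2$ times that of
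$$[v,z]=[[x_3,[x_1,x_2]],z].$$

Map $\Gamma$ to the unitriangular $5\times5$ matrices over $\mathbf F_2$ by
$$x_1\mapsto1+E_{12},\qquad x_2\mapsto1+E_{23}+E_{45},\qquad x_3\mapsto1+E_{34}.$$
This map kills $\Gamma^{(5)}$. As $N=\Gamma^{(2)}$, it kills $[N',\Gamma]$. It also kills $\mathcal I$, since $\nu_ik\wedge k=(g_i-1)k\wedge k$ is represented in $[\Gamma^{(3)},\Gamma^{(2)}]$. But it sends $[v,z]$ to $1+E_{15}$. Hence $o(V^{(c)})\ne0$ whenever $c\equiv2$ mod $4$.

Suppose now that $H\simeq K/\langle V\rangle$ with $V$ admissible. Comparing characters, we see that $G$ acts on $\langle V\rangle$ as it does on $\xi$. So all entries of $V$ lie in $\mathbf Z_2\xi$. The entries of the third row and column also lie in $(g_3-1)R$, so they vanish. By (A2), $V=V^{(c)}$ for some $c\neq0$. The torsion subgroup of $K/\langle V^{(c)}\rangle$ is $\mathbf Z_2/c$, which forces $c\equiv2$ mod $4$. This contradicts (A4).
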